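# Polynomial regularity for sets and hypergraphs of bounded VC$_k$-dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p>k$. We show that a subset of $\mathbb F_p^n$ of bounded VC$_k$-dimension is determined, up to error $\varepsilon$, by $O(\log(1/\varepsilon))$ polynomials of degree $k$ and $\varepsilon^{-O(1)}$ polynomials of lower degree. For $k=2$ the best previous bound was triple exponential, and both of our bounds have the optimal form. The proof uses a new weak regularity lemma of polynomial complexity for every Gowers norm in high characteristic. We also prove a hypergraph analogue in every uniformity. It implies that 3-graphs of bounded VC$_2$-dimension have regular partitions of single-tower size, as conjectured by Gishboliner, Shapira and Wigderson.

## 1. Introduction

Let $X=X_1\times\dots\times X_r$ be a product of finite probability spaces, with product measure $\mu$. Two sets are *$\varepsilon$-close* if their symmetric difference has measure at most $\varepsilon$. Groups carry the uniform measure.

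Let $I=I_1\times\dots\times I_r$ be a finite box. A *grid* is a choice of points $x_{s,a}\in X_s$ for $s\in[r]$ and $a\in I_s$, with repetitions allowed. For $i\in I$ write $x_i=(x_{1,i_1},\dots,x_{r,i_r})$. A colouring $\chi:X\to\Sigma$ *omits* the pattern $\sigma:I\to\Sigma$ if no grid has $\chi(x_i)=\sigma_i$ for all $i$.

Let $k,d\ge1$. A set $H\subseteq X_1\times\dots\times X_{k+1}$ has *VC$_k$-dimension at most $d$* if $1_H$ omits the pattern
$$\sigma_{(a,S)}=1_{a\in S}\qquad\text{on}\qquad [d+1]^k\times 2^{[d+1]^k}.$$
The VC$_k$-dimension of a subset $A$ of an abelian group is that of $\{x:x_1+\dots+x_{k+1}\in A\}$. The case $k=1$ is ordinary VC-dimension.

Throughout, $p$ is prime and $0<\varepsilon\le 1/2$. The letter $C$ and all implied constants depend only on $p,k,d$, and $C$ may change from line to line.

### 1.1 Subsets of $\mathbb F_p^n$

A *factor* of degree $k$ and complexity $m$ is the partition of $\mathbb F_p^n$ into the joint level sets, or *atoms*, of $m$ polynomials of degree at most $k$.

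Alon, Fox and Zhao [1] proved that a set of VC-dimension $d$ is $\varepsilon$-close to a union of cosets of a subspace of index $\varepsilon^{-d-o(1)}$. Terry and Wolf [15] proved that a set of bounded VC$_2$-dimension is $\varepsilon$-close to a union of atoms defined by boundedly many linear and quadratic forms, say $\ell$ and $q$ of them. Gladkova [5] showed that the quadratic Green–Sanders example has bounded VC$_2$-dimension, so the stronger conclusions available for NFOP$_2$ sets fail in this class.

This leaves the question of how large $\ell$ and $q$ must be. Terry and Wolf [16] obtained $q\le(d+o(1))\log_p(1/\varepsilon)$, with $\ell$ of tower type. Sheats and Terry [13] reduced $\ell$ to a triple exponential in $\varepsilon^{-C}$ for linear rank functions, and to a quadruple exponential for polynomial ones. We know of no previous bounds for $k\ge3$.

**Theorem 1.** *Let $p>k\geq 1$, and let $A\subseteq\mathbb F_p^n$ have VC$_k$-dimension at most $d$. Then $A$ is $\varepsilon$-close to a union of atoms of a factor generated by $q$ polynomials of degree at most $k$ and $\ell$ polynomials of degree at most $k-1$, where*
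$$q\le q_0:=\big\lfloor d\log_p(1/\varepsilon)+C\log^{4/5}(1/\varepsilon)\big\rfloor,\qquad \ell\le\varepsilon^{-C}.$$

For $k=2$ we can also impose the rank condition of [13, 15, 16]. The *rank* of a factor given by linear and quadratic forms is the least rank of a nontrivial linear combination of its quadratic forms. It is infinite if there are none.

**Corollary 2.** *Let $p$ be odd, let $\rho$ be a nonnegative increasing function, and put $\rho_*(x)=x+\rho(x)$. A set of VC$_2$-dimension at most $d$ is $\varepsilon$-close to a union of atoms of a factor with $\ell$ linear forms, $q\le q_0$ quadratic forms and rank at least $\rho(\ell+q)$, where*
$$\ell+q\le\rho_*^{\circ q_0}(\varepsilon^{-C}).$$
*Here the exponent denotes iteration. In particular, $\ell\le\varepsilon^{-O_\rho(1)}$ for linear $\rho$, and $\ell\le\exp(\varepsilon^{-O_\rho(1)})$ for polynomial $\rho$.*

This removes three exponentials from each bound of Sheats and Terry. Section 6 shows that both new bounds are optimal apart from the exponent of $\varepsilon$.

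### 1.2 A weak regularity lemma for arbitrary functions

Write $\mathbb E_{\mathcal B}$ for conditional expectation on a factor $\mathcal B$.

**Theorem 3.** *Let $p>k\ge0$, let $f:\mathbb F_p^n\to[-1,1]$, and let $0<\alpha\le1/2$. There is a factor $\mathcal B$ of degree $k$ and complexity at most $\alpha^{-C(p,k)}$ such that $\|f-\mathbb E_{\mathcal B}f\|_{U^{k+1}}\le\alpha$.*

The standard proof of such a statement needs a polynomial inverse theorem for $U^{k+1}$. This is known for $k\le2$ [6] and appears for $k=3$ in the recent preprint [17]. For larger $k$, the best bound we know of is Milićević's quasipolynomial one [10]. Our proof obtains polynomial complexity from an inverse theorem with merely exponential bounds.

### 1.3 Hypergraphs

A *fibre* of a function on $X$ is the function on $X$ obtained by fixing a nonempty set of its arguments. The fixed values are its *parameters*. A *cylinder intersection* is an intersection of sets each of which is independent of some coordinate. When $r=3$, it is the set of triangles of a tripartite graph.

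Write $X_S=\prod_{s\in S}X_s$. Given partitions of several spaces $X_S$, their *cells* are the parts of the common refinement of their pullbacks to $X$.

**Theorem 4.** *Let $H\subseteq X_1\times\dots\times X_{k+1}$ have VC$_k$-dimension at most $d$. Then $H$ is $\varepsilon$-close to a set of each of the following forms.*

*(a) A Boolean combination of at most $\varepsilon^{-C}$ fibres of $H$.*

*(b) A union of cells, where each $X_S$ with $|S|=k$ is partitioned into at most $\varepsilon^{-C}$ parts and each $X_S$ with $|S|=k-1$ into at most $\exp(\varepsilon^{-C})$ parts.*

*(c) A union of at most $\varepsilon^{-C}$ cylinder intersections, not necessarily disjoint.*

Chernikov and Towsner [2] proved approximation by sets of lower arity, without explicit bounds. For 3-graphs, Terry [14] obtained regular partitions with polynomially many pair classes and a wowzer-type number of vertex classes. Gishboliner, Shapira and Wigderson [4] reduced the number of vertex classes to $\operatorname{twr}(\operatorname{twr}(\varepsilon^{-C}))$, where $\operatorname{twr}$ is the tower function. They conjectured that a single tower suffices [4, §6.2].

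Suppose that $V=V_1\cup\dots\cup V_t$ is a partition and that each $V_i\times V_j$ is partitioned into bipartite graphs. A *triad* is the set of triangles formed by three of these graphs, lying on $V_i\times V_j$, $V_i\times V_l$ and $V_j\times V_l$.

**Corollary 5.** *Let $H$ be a 3-graph on $V$ of VC$_2$-dimension at most $d$, and let $0<\gamma\le1/2$. There are such partitions with $t\le\operatorname{twr}((\varepsilon\gamma)^{-C})$, and with at most $\varepsilon^{-C}$ graphs on each $V_i\times V_j$, for which all but $\varepsilon|V|^3$ triples lie in a triad with these properties:*

- *its three graphs are $\gamma$-regular and have density at least $\varepsilon^C$;*
- *the density of $H$ on it lies in $[0,\varepsilon]\cup[1-\varepsilon,1]$.*

Nearly homogeneous triads with sufficiently regular graphs are regular in the sense of the hypergraph regularity lemma (see [4]). Taking $\gamma$ polynomial in $\varepsilon$ therefore gives the conjectured single-tower bound. It matches Terry's lower bound [4, Proposition 1.5].

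### 1.4 Results we quote

Put $e_p(a)=e^{2\pi ia/p}$. Norms and inner products are normalized by expectation.

**(F1) Gowers–Cauchy–Schwarz.** On a finite abelian group,
$$\Big|\mathbb E_{x,h}\prod_{\omega\in\{0,1\}^s}f_\omega(x+\omega\cdot h)\Big|\le\prod_\omega\|f_\omega\|_{U^s}.$$
Also, $|\mathbb E f(x_1+\dots+x_s)\prod_{j=1}^s b_j(x)|\le\|f\|_{U^s}$ if each $b_j$ is 1-bounded and independent of $x_j$.

**(F2) Inverse theorem.** If $p>k$, $0<\alpha\le1/2$, $|f|\le1$ and $\|f\|_{U^{k+1}(\mathbb F_p^n)}\ge\alpha$, then $|\langle f,e_p(P)\rangle|\ge\exp(-\alpha^{-C})$ for some polynomial $P$ of degree at most $k$.

This is a weak form of the main theorem of the preprint [10]. For $k\le2$ it follows from [6], and for $k=3$ it is also proved in [12]. The hypergraph results do not use it.

**(F3) Rank** (Janzer [7, Theorem 1.5]; Milićević [9]). If $\deg P\le k<p$ and $\|e_p(P)\|_{U^k}\ge\tau$, where $0<\tau\le1/p$, then $P$ is a function of $O(\log^C(1/\tau))$ polynomials of degree at most $k-1$.

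**(F4) Bogolyubov–Ruzsa** (Sanders [18]). If $\emptyset\ne B\subseteq\mathbb F_p^m$ and $|B+B|\le K|B|$, then $2B-2B$ contains a subspace of size at least $\exp(-O(\log^4 2K))|B|$.

**(F5) Sauer–Shelah.** A subset of $\{0,1\}^s$ that shatters no $t$ coordinates has at most $(s+1)^{t-1}$ elements.

## 2. Weak approximation is enough

The arguments of [4, 13, 15] count patterns inside individual atoms or triads, which requires strong regularity. We count them globally.

Let $D=|I|$. For $u:X\to[0,\infty)$ and a random grid,
$$\mathbb E\prod_{i\in I}u(x_i)\ge(\mathbb Eu)^D.\tag{1}$$
This is standard. By Jensen's inequality, the left side is at least the $|I_r|$-th power of the same expression with $I_r$ replaced by a singleton. Repeat this in each coordinate.

**Lemma 6.** *Let $g_i,h_i:X\to[0,1]$ for $i\in I$, and suppose that $\prod_ih_i(x_i)=0$ on every grid. Then for some $i$,*
$$\mathbb E\,(g_i-h_i)K\ge D^{-1}\big(\mathbb E\min_jg_j\big)^D,$$
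*where $K$ is a product of fibres of the functions $g_j,h_j$, with all parameters taken from a single grid.*

*Proof.* Order $I$ and telescope:
$$\prod_ig_i(x_i)=\sum_i(g_i-h_i)(x_i)\prod_{j<i}h_j(x_j)\prod_{j>i}g_j(x_j).$$
By (1), some summand has expectation at least $D^{-1}(\mathbb E\min_j g_j)^D$. Fix the grid variables other than the $r$ coordinates of $x_i$ so that this inequality persists. Each factor indexed by $j\ne i$ now has at least one fixed argument, so it is a fibre. ∎

**Lemma 7.** *Let $G$ be a finite abelian group, let $A\subseteq G$ have VC$_k$-dimension at most $d$, and put $D=(d+1)^k2^{(d+1)^k}$. For every $g:G\to[0,1]$,*
$$\big(\mathbb E\min(g,1-g)\big)^D\le D\,\|1_A-g\|_{U^{k+1}}.$$

*Proof.* In Lemma 6 take $(g_i,h_i)=(g,1_A)$ if $\sigma_i=1$, and $(g_i,h_i)=(1-g,1-1_A)$ otherwise. All functions are evaluated at $x_1+\dots+x_{k+1}$. Then apply (F1). ∎

This is a quantitative, higher-order form of the observation of Lovász and Szegedy [8] that graphons omitting a bipartite pattern are $\{0,1\}$-valued. If $g=\mathbb E_{\mathcal B}1_A$, then $\mathbb E\min(g,1-g)$ is exactly the distance from $A$ to $\{g>1/2\}$, which is a union of atoms.

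## 3. Proof of Theorem 3

The inverse theorem supplies a structured function with very small correlation. We amplify that correlation by a version of Oja's stochastic power method [11]. The number of steps depends only on the logarithm of the initial correlation, and $s$ steps increase the complexity by a factor polynomial in $s$.

Write $G=\mathbb F_p^n$. We use induction on $k$. For $k=0$ the trivial factor works. For $k\ge1$ we prove the following.

**Claim.** *Suppose that $f:G\to[-1,1]$ has $\|f\|_{U^{k+1}}\ge\alpha$, and put $\beta=\alpha^{2^{k+1}}/4$. Then $\|\mathbb E_{\mathcal B}f\|_2\ge\beta$ for some factor $\mathcal B$ of degree $k$ and complexity at most $\beta^{-C}$.*

The theorem follows by energy increment. While $\|f-\mathbb E_{\mathcal B}f\|_{U^{k+1}}>\alpha$, apply the claim to $(f-\mathbb E_{\mathcal B}f)/2$ and join the resulting factor to $\mathcal B$. This adds at most $\alpha^{-C}$ polynomials and increases $\|\mathbb E_{\mathcal B}f\|_2^2\le1$ by at least $\alpha^C$.

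**Step 1: an operator.** Let $\Delta_zu(x)=u(x)u(x+z)$, and define
$$\Phi_z(x)=\mathbb E_{h\in G^k}\prod_{0\ne\omega\in\{0,1\}^k}\Delta_zf(x+\omega\cdot h).$$
Then $|\Phi_z|\le1$, and (F1) gives $|\langle u,\Phi_z\rangle|\le\|u\|_{U^k}$ for every $u$. Also
$$\mathbb E_z\langle\Delta_zf,\Phi_z\rangle=\|f\|_{U^{k+1}}^{2^{k+1}}\ge4\beta.$$

By induction there is a factor $\mathcal B_z$ of degree $k-1$ and complexity at most $\beta^{-C}$ such that $g_z=\mathbb E_{\mathcal B_z}\Phi_z$ satisfies $\|\Phi_z-g_z\|_{U^k}\le\beta^2/4$. Hence
$$\|\Phi_z-g_z\|_2^2=\langle\Phi_z-g_z,\Phi_z\rangle\le\beta^2/4.\tag{2}$$

On real $L^2(G)$ define
$$T_zu(x)=\tfrac12\big(g_z(x)u(x+z)+g_z(x-z)u(x-z)\big),\qquad T=\mathbb E_zT_z.$$
Each $T_z$ is self-adjoint with operator norm at most 1. Moreover, $Tu(x)=\mathbb E_yK(x,y)u(y)$ for a kernel with $|K|\le1$. Writing HS for the Hilbert–Schmidt norm, we get
$$\|T\|_{\rm HS}\le1,\qquad\|Tu\|_\infty\le\|u\|_2.\tag{3}$$

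We have $\langle u,Tu\rangle=\mathbb E_z\langle\Delta_zu,g_z\rangle$. Jensen's inequality gives $\mathbb E_z\|\Delta_zu\|_2\le\|u\|_2^2$ and $\mathbb E_z\|\Delta_zu\|_{U^k}\le\|u\|_{U^{k+1}}^2$. Together with (2), these yield
$$\langle f,Tf\rangle\ge3\beta,\qquad\langle u,Tu\rangle\le\|u\|_{U^{k+1}}^2+\tfrac\beta2\|u\|_2^2\quad\text{for all }u.\tag{4}$$

For a factor $\mathcal B$, write $\Pi=\mathrm{Id}-\mathbb E_{\mathcal B}$ and $S=\Pi T\Pi$. It suffices to find $\mathcal B$ for which every eigenvalue of $S$ is at most $\beta$. Indeed, we then have
$$2\beta\le\langle f,Tf\rangle-\langle f,Sf\rangle=\langle\mathbb E_{\mathcal B}f,T(f+\Pi f)\rangle\le2\|\mathbb E_{\mathcal B}f\|_2.$$

**Step 2: closure under translations.** Given a set $\mathcal P$ of polynomials of degree at most $k$ and a set $Z\subseteq G$, let $\mathcal B(\mathcal P,Z)$ be the factor generated by all $P(\cdot+h)$ with $P\in\mathcal P$ and $h\in\operatorname{span}Z$. Its measurable functions are closed under translation by $\operatorname{span}Z$.

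The expression $P(x+\sum_{z\in Z}t_zz)$ has degree at most $k$ in the variables $t_z$. Thus these translates of $P$ span a space of dimension at most $(|Z|+1)^k$, and
$$\mathcal B(\mathcal P,Z)\text{ has complexity at most }|\mathcal P|(|Z|+1)^k.\tag{5}$$
We start with $\mathcal P=Z=\emptyset$ and enlarge both sets in rounds.

**Step 3: one round.** Let $\mathcal B=\mathcal B(\mathcal P,Z)$ be the factor at the start of the round. The associated operators $\Pi$ and $S$ stay fixed during the round.

Suppose that $S$ has a unit eigenvector $v$ with eigenvalue $\lambda>\beta$. Then $v=\Pi v=\lambda^{-1}\Pi Tv$, so $\|v\|_\infty\le2/\beta$ by (3). By (4), $\|v\|_{U^{k+1}}^2\ge\beta/2$. Apply (F2) to $\beta v/2$ and add the resulting polynomial $P$ to $\mathcal P$. Either the real or the imaginary part $u$ of $e_p(P)$ satisfies
$$R(u):=\frac{\langle u,v\rangle^2}{\|u\|_2^2}\ge\exp(-\beta^{-C}).$$

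While $\langle u,Su\rangle<\frac\beta2\|u\|_2^2$, we update $u$ as follows. Put
$$u_z=u+\tfrac\beta2\,\Pi T_z\Pi u.$$
Since $\mathbb E_z\langle u_z,v\rangle=(1+\beta\lambda/2)\langle u,v\rangle$, we have
$$\mathbb E_z\langle u_z,v\rangle^2\ge(1+\beta^2)\langle u,v\rangle^2.$$
On the other hand,
$$\mathbb E_z\|u_z\|_2^2\le\|u\|_2^2+\beta\langle u,Su\rangle+\tfrac{\beta^2}4\|u\|_2^2\le\big(1+\tfrac34\beta^2\big)\|u\|_2^2.$$
So some $z$ has $u_z\ne0$ and $R(u_z)\ge(1+\beta^2/7)R(u)$. Replace $u$ by $u_z$, add $z$ to $Z$, and add the polynomials of $\mathcal B_z$ to $\mathcal P$.

The new $u$ is measurable with respect to the new $\mathcal B(\mathcal P,Z)$. This is because both $T_z$ and $\Pi$ preserve measurability with respect to that factor, the latter since the factor refines $\mathcal B$.

As $R\le1$, the updates stop after at most $\beta^{-C}$ steps. This ends the round.

**Step 4: there are few rounds.** Let $\mathcal B'$ be the factor at the end of a round, with operators $\Pi'$ and $S'$. The function $w=\Pi u$ is $\mathcal B'$-measurable, and
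$$\langle w,Sw\rangle=\langle u,Su\rangle\ge\tfrac\beta2\|u\|_2^2\ge\tfrac\beta2\|w\|_2^2.$$
Since $u\neq0$, this also shows that $w\ne0$.

We have $S'=\Pi'S\Pi'$, and $w$ is orthogonal to the range of $\Pi'$. Compute in an orthonormal basis that contains $w/\|w\|_2$ and a basis of that range. This gives
$$\|S'\|_{\rm HS}^2\le\|S\|_{\rm HS}^2-\beta^2/4.$$
By (3) there are at most $4/\beta^2$ rounds. After the last one, all eigenvalues of $S$ are at most $\beta$, and $|\mathcal P|,|Z|\le\beta^{-C}$. Now (5) proves the claim. ∎

## 4. Proof of Theorem 1

Sections 2 and 3 already approximate $A$ using $\varepsilon^{-C}$ polynomials. It remains to reduce the number of polynomials of degree $k$. As in [14, 16], the reason this is possible is that the top-degree structure has bounded ordinary VC-dimension. We establish this without first making the factor high-rank, since that would cost an exponential.

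We may assume that $\varepsilon$ is sufficiently small. Put
$$t=d+1,\qquad D=t^k2^{t^k},\qquad L=\log(1/\varepsilon),\qquad\eta=\frac{\varepsilon^{(6d+4)D}}{D+1}.$$
Apply Theorem 3 to $1_A$ with $\alpha=\eta^D/D$, and then Lemma 7. We obtain a map $P=(P_1,\dots,P_m):G\to\mathbb F_p^m$ of degree at most $k$, with $m\le\varepsilon^{-C}$, and a function $F:\mathbb F_p^m\to\{0,1\}$ such that
$$\Pr_x[1_A(x)\ne F(P(x))]\le\eta.\tag{6}$$
Set $\tau=\eta p^{-mD}$, and define
$$\Xi=\operatorname{span}\{\xi\in\mathbb F_p^m:\|e_p(\xi\cdot P)\|_{U^k}>\tau\},\qquad\Theta=\Xi^\perp.$$

Addition is commutative, so we may reorder the box of the omitted pattern as $J\times[t]$, where $J$ is a $k$-dimensional box. The sums arising from a random grid are then $w_i+z_j$ for $i\in J$ and $j\in[t]$, where $w_i=x_{1,i_1}+\dots+x_{k,i_k}$.

**Lemma 8.** *Fix $\theta_i\in\Theta$ for each $i\in J$. The laws of the arrays $(P(w_i+z_j))_{i,j}$ and $(P(w_i+z_j)+\theta_i)_{i,j}$ are within $\eta$ in total variation.*

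*Proof.* Consider the Fourier coefficient
$$\mathbb E\,e_p\Big(\sum_{i,j}\xi_{ij}\cdot P(w_i+z_j)\Big),$$
and put $\xi_i=\sum_j\xi_{ij}$. The shift multiplies this coefficient by $e_p(\sum_i\xi_i\cdot\theta_i)$. That multiplier is 1 if every $\xi_i$ lies in $\Xi$.

Otherwise choose $i$ with $\xi_i\notin\Xi$, and fix all variables except $x_{1,i_1},\dots,x_{k,i_k}$. Every term with first index different from $i$ omits one of these $k$ variables. The remaining terms sum to $\xi_i\cdot P(w_i)$ plus a polynomial in $w_i$ of degree less than $k$. After expansion, each monomial of that polynomial also omits one of the $k$ variables. By (F1), the coefficient has modulus at most $\|e_p(\xi_i\cdot P)\|_{U^k}\le\tau$.

Thus corresponding Fourier coefficients differ by at most $2\tau$. By Fourier inversion, so do the probabilities of each of the $p^{mD}$ possible arrays. The total variation distance is at most $\tau p^{mD}=\eta$. ∎

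Let $\nu$ be the law of $P(x)+\theta$, for independent uniform $x\in G$ and $\theta\in\Theta$. It is $\Theta$-invariant, and by Lemma 8 it is within $\eta$ of the law of $P(x)$. For $\theta\in\Theta$ put
$$\|\theta\|=\nu\{y:F(y+\theta)\ne F(y)\},\qquad\Theta_\delta=\{\theta\in\Theta:\|\theta\|\le\delta\}.$$
By invariance, $\|\cdot\|$ is symmetric and subadditive.

**Lemma 9.** *If $\varepsilon^2\le\delta\le\varepsilon$, then $|\Theta_\delta|\gg(\delta/L)^d|\Theta|$.*

*Proof.* For $y\in G^t$ let
$$\pi(y)=\min_{a\in\{0,1\}^t}\ \Pr_{\theta\in\Theta}\big[F(P(y_j)+\theta)=a_j\text{ for all }j\big].$$
By (6), $F\circ P$ displays the omitted pattern on a random grid with probability at most $D\eta$. Average Lemma 8 over independent uniform $\theta_i$ to get
$$\mathbb E\prod_{i\in J}\pi(w_i+z_1,\dots,w_i+z_t)\le(D+1)\eta.$$
Apply (1) for fixed $z$, and then Jensen's inequality in $z$. The left side is at least $(\mathbb E\pi)^{|J|}\ge(\mathbb E\pi)^D$. Hence $\mathbb E\pi\le\varepsilon^{6d+4}$.

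Let $s=\lceil8dL/\delta\rceil$ and $N=2(s+1)^d$. Note that $s+1\le\varepsilon^{-3}$. Choose $y_1,\dots,y_s\in G$ and $\theta_1,\dots,\theta_N\in\Theta$ independently and uniformly, and put
$$v_a=\big(F(P(y_b)+\theta_a)\big)_{b\le s}\in\{0,1\}^s.$$
A given set of $t$ coordinates can be shattered only if its least likely pattern occurs. This has probability at most $N\,\mathbb E\pi$. Since $s^tN\,\mathbb E\pi\le2\varepsilon$, with probability at least $1/2$ no $t$ coordinates are shattered.

In that event, (F5) shows that the $v_a$ take at most $N/2$ values. By Cauchy–Schwarz, at least $N$ ordered pairs $a\ne a'$ then have $v_a=v_{a'}$. Therefore
$$\Pr[v_1=v_2]\ge\frac1{2N}.$$
If $\|\theta_1-\theta_2\|>\delta$, the conditional probability that $v_1=v_2$ is at most
$$(1-\delta+\eta)^s\le e^{-\delta s/2}\le\varepsilon^{4d}\le\frac1{4N}.$$
So $\Pr[\theta_1-\theta_2\in\Theta_\delta]\ge1/(4N)$, as required. ∎

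We now find a subspace by the scale-selection argument of Alon, Fox and Zhao [1]. Let $M=\lfloor L^{4/5}\rfloor$ and $\delta_j=2^{-j}\varepsilon/8$ for $0\le j\le M$. Lemma 9 gives $|\Theta_{\delta_0}|/|\Theta_{\delta_M}|\le e^{O(L)}$. Thus for some $j\ge1$ the set $B=\Theta_{\delta_j}$ satisfies
$$|B+B|\le|\Theta_{\delta_{j-1}}|\le e^{O(L^{1/5})}|B|.$$
By (F4) and Lemma 9, there is a subspace $V\subseteq2B-2B\subseteq\Theta_{\varepsilon/4}$ with
$$[\Theta:V]\le\varepsilon^{-d}e^{O(L^{4/5})}.$$

Let $F'$ take the majority value of $F$ on each coset of $V$ in $\mathbb F_p^m$. Since $\nu$ is $V$-invariant and $\min(b,1-b)\le2b(1-b)$ for $b\in[0,1]$,
$$\nu(F\ne F')\le\mathbb E_{\theta\in V}\|\theta\|\le\varepsilon/4.$$
Hence $1_A$ and $F'\circ P$ differ on a set of measure at most $\varepsilon/4+2\eta\le\varepsilon$.

The function $F'\circ P$ is determined by the polynomials $\xi\cdot P$ with $\xi\in V^\perp$, and $V^\perp\supseteq\Xi$. Choose a basis of $\Xi$ from its defining spanning set. Extend it to a basis of $V^\perp$ by $q=\log_p[\Theta:V]\le q_0$ further vectors. For each of the at most $m$ basis vectors $\xi$ of $\Xi$, (F3) expresses $\xi\cdot P$ as a function of $O(\log^C(1/\tau))\le\varepsilon^{-C}$ polynomials of lower degree. This proves Theorem 1. ∎

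*Proof of Corollary 2.* Apply Theorem 1 and split each polynomial into its homogeneous parts. Suppose that a nontrivial combination of the quadratic forms has rank less than $\rho(\ell+q)$. It is then a function of fewer than $\rho(\ell+q)$ linear forms. Add those linear forms, and delete one quadratic form occurring in the combination.

This refines the factor, decreases $q$, and replaces $\ell+q$ by at most $\rho_*(\ell+q)$. It can happen at most $q_0$ times. The last assertions follow from $q_0=O(\log(1/\varepsilon))$. ∎

## 5. Hypergraphs

With two colours, predicting a colour that does not occur at a point amounts to predicting the colour that does. With more colours the first task is still possible, and we use it to reduce the number of top-level classes.

**Lemma 10.** *Suppose that $\chi:X\to\Sigma$ omits a pattern on a box of size $D$, and let $0<\eta<1$. There are sets $Y_s\subseteq X_s$ of size at most $D^3\eta^{-2D}$ and a map $\chi':X\to\Sigma$, determined by the fibres of $\chi$ with parameters in the $Y_s$, such that $\Pr[\chi=\chi']\le\eta$.*

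*Proof.* We use an energy increment in the style of Frieze and Kannan [3], starting with all $Y_s$ empty. Let $\mathcal F$ be the partition generated by the fibres with parameters in the current $Y_s$. Put $g_a=\Pr[\chi=a\mid\mathcal F]$. If $\mathbb E\min_ag_a\le\eta$, let $\chi'$ be a minimizing colour on each part, and stop.

Otherwise apply Lemma 6 to the functions $g_{\sigma_i}$ and $1_{\chi=\sigma_i}$. It gives a colour $a$ and a product of fibres $K$ such that
$$\mathbb E(g_a-1_{\chi=a})K\ge\eta^D/D.$$
Add the parameters of $K$ to the sets $Y_s$, at most $D$ to each. Let $\mathcal F'$ and $g'_a$ be the new partition and conditional probabilities.

A fibre of a fibre is a fibre, so $K$ is $\mathcal F'$-measurable. It follows that $\|g'_a-g_a\|_2\ge\eta^D/D$. Thus $\sum_b\|g_b\|_2^2$, which never exceeds 1, increases by at least $\eta^{2D}/D^2$. The process stops within $D^2\eta^{-2D}$ steps. ∎

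*Proof of Theorem 4(a).* Apply Lemma 10 to $\chi=1_H$ with $\eta=\varepsilon$, and take the set $\{\chi'=0\}$. The number of fibres used is at most $\prod_s(|Y_s|+1)\le\varepsilon^{-C}$. ∎

*Proof of Theorem 4(b).* Take the set $H'$ given by (a) with error $\varepsilon/2$. Its parameter sets satisfy $|Y_s|\le m$ for some $1\le m\le\varepsilon^{-C}$.

Fix $s$. For $x\in\prod_{s'\ne s}X_{s'}$ put
$$a_s(x)=(1_H(x,y))_{y\in Y_s}\in\{0,1\}^{Y_s},$$
where $y$ is inserted in position $s$. Let $t=|I_s|$ be the $s$-th side length of the omitted pattern. For every $t$-subset $T\subseteq Y_s$, the colouring $x\mapsto a_s(x)|_T$ omits the pattern $i\mapsto(\sigma_{i,j})_{j\in I_s}$, once $T$ is identified with $I_s$.

Lemma 10 therefore gives a map $\chi'_T$ with
$$\Pr[a_s|_T=\chi'_T]\le\frac{\varepsilon}{2(k+1)m^t}.$$
This map is determined by at most $\varepsilon^{-C}$ Boolean functions, each depending on at most $k-1$ coordinates. Define the list
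$$\Lambda_s(x)=\{b\in\{0,1\}^{Y_s}:b|_T\ne\chi'_T(x)\text{ for every }T\}.$$
It shatters no $t$ coordinates, so $|\Lambda_s(x)|\le(m+1)^{t-1}$ by (F5). Colour $x$ by the lexicographic position of $a_s(x)$ in $\Lambda_s(x)$, and use a special colour if $a_s(x)\notin\Lambda_s(x)$. These colourings are the required partitions for $|S|=k$.

Now collect all the Boolean functions determining the maps $\chi'_T$, for all $s$ and $T$. Add the fibres used in $H'$ that have at least two fixed coordinates. This gives at most $\varepsilon^{-C}$ functions, each depending on at most $k-1$ coordinates. For $|S|=k-1$, partition $X_S$ by the values of those that depend only on coordinates in $S$.

The cells involving a special colour have total measure at most $\varepsilon/2$. Any other cell determines each list $\Lambda_s$ and the position of $a_s$ in it. It therefore determines all the fibres used in $H'$, and so determines membership in $H'$. The union of those cells that lie in $H'$ is $\varepsilon$-close to $H$. ∎

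*Proof of Theorem 4(c).* Put $\gamma=\varepsilon/2$, and let $W\subseteq H$ be the part not yet covered. Suppose that $\mu(W)>\gamma$. In Lemma 6 take $g_i=\gamma1_W$ for all $i$. Take $h_i=\gamma1_W$ if $\sigma_i=1$, and $h_i=1_{X\setminus H}$ if $\sigma_i=0$.

The index supplied by the lemma must have $\sigma_i=0$. The function $K$ is a power of $\gamma$ times the indicator of a cylinder intersection $Z$. Thus
$$\gamma\,\mu(Z\cap W)-\mu(Z\setminus H)\ge\gamma^{2D}/D.$$
Add $Z$ to the cover and remove it from $W$. After at most $D\gamma^{-2D}$ steps we have $\mu(W)\le\gamma$. The successive sets $Z\cap W$ are disjoint, so the sets $Z\setminus H$ have total measure at most $\gamma$. ∎

*Proof of Corollary 5.* Apply Theorem 4(b) to the ordered edges of $H$, with error $\varepsilon^2/4$. Colour each ordered pair $(x,y)$ by the classes of $(x,y)$ and $(y,x)$ in all three pair partitions. This uses $M\le\varepsilon^{-C}$ colours.

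Starting from the common refinement of the three vertex partitions, apply the multicolour Szemerédi regularity lemma. It gives a refinement with at most $\operatorname{twr}((\varepsilon\gamma)^{-C})$ parts, in which all but an $\varepsilon/12$ fraction of pairs lie in products $V_i\times V_j$ where every colour is $\gamma$-regular.

At most an $\varepsilon/12$ fraction of pairs have a colour of density less than $\varepsilon/(12M)$ in their product $V_i\times V_j$. So the first requirement fails for at most an $\varepsilon/2$ fraction of triples. Since $H$ is $\varepsilon^2/4$-close to a union of triads, the second fails for at most an $\varepsilon/4$ fraction. ∎

## 6. Lower bounds

**Proposition 11.** *Let $p$ be odd. For each of the following statements, there are examples for arbitrarily small $\varepsilon$. Here $c>0$ is a constant.*

1. *For each $k\ge2$, a set of VC$_k$-dimension at most 1 can require $c\,\varepsilon^{-1}/\log^k(1/\varepsilon)$ polynomials of degree at most $k$ for an $\varepsilon$-approximation.*
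2. *A set of VC$_2$-dimension at most 1 can require $q\ge\log_p(1/(4\varepsilon))$, whatever bound in terms of $\varepsilon$ is allowed for $\ell$.*
3. *For $\rho(x)=x^2$, such a set can require $\ell+q\ge\exp(\varepsilon^{-c})$.*
4. *In Theorem 4(b) with $k=2$ and $d=1$, some partition may need $\exp(c/\varepsilon)$ parts.*

*Proof of 1.* Let $N=p^a$, $U=\mathbb F_N^2$ and $S=\{(y,y^2):y\in\mathbb F_N\}$. Every nonzero element of $U$ has at most one representation as a difference of elements of $S$. Put
$$A=\{(s,x)\in U\times\mathbb F_p^S:s\in S,\ x_s=0\}.$$

Suppose that a $2\times2$ box is shattered. After translation, its sides are $\{0,(u,\xi)\}$ and $\{0,(v,\zeta)\}$. Choose a translate $(s,x)$ that puts all four corners in $A$. Choose another, $(s',x')$, that puts exactly the three corners other than $(u+v,\xi+\zeta)$ in $A$.

The first translate forces $u=0$ or $v=0$, and we may assume $u=0$. Then $\xi_{s+v}=0$ and $\xi_{s'}=0$, whereas $\xi_{s'+v}\ne0$. So $v\ne0$ and $s\ne s'$, which gives two representations of $v$ as a difference. This contradiction shows that $A$ has VC$_2$-dimension at most 1. Fixing the other coordinates of a box gives the same bound for VC$_k$.

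Let $\varepsilon=1/(4pN)$, and suppose that $A$ is $\varepsilon$-close to a set $Y$ determined by $m$ polynomials of degree at most $k$. Restricting these polynomials to $U\times\{x\}$ shows that the slices $Y_x\subseteq U$ take at most $p^{m(2a+1)^k}$ values.

For at least half of all $x$ we have $|A_x\triangle Y_x|\le N/(2p)$. But $A_x$ contains each element of $S$ independently with probability $1/p$. By Hoeffding's inequality, it is this close to any fixed set with probability $e^{-\Omega(N)}$. Hence $m\gg N/\log^kN$.

*Proof of 2 and 3.* Let $Q=(Q_1,\dots,Q_s)$ consist of nondegenerate quadratic forms in disjoint sets of variables, of odd sizes $r_1,\dots,r_s$. The set $A=\{Q=0\}$ has density $p^{-s}$.

The alternating sum of $Q$ over a translated parallelogram does not depend on the translate. So, as in [5], the patterns with four corners and with exactly three corners in $A$ cannot both occur. Thus $A$ has VC$_2$-dimension at most 1.

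Let $\varepsilon=p^{-s}/4$. Let $Y$ be $\varepsilon$-close to $A$ and a union of atoms of a factor with $\ell$ linear and $q$ quadratic forms. Put $M=\ell+q$ and $R=2(M+s+2)$. Call $\xi\in\mathbb F_p^s$ *near* if $\xi\cdot Q-Q'$ has rank less than $R$ for some $Q'$ in the span of the factor's quadratic forms.

A quadratic phase of rank at least $R$ has mean of modulus at most $p^{-R/2}$. Expanding $1_Y$ in the phases of the factor shows that $|\mathbb E1_Ye_p(\xi\cdot Q)|\le p^{M-R/2}$ whenever $\xi$ is not near. Since $1_A=\mathbb E_\xi e_p(\xi\cdot Q)$, the proportion $\kappa$ of near vectors satisfies
$$\tfrac34p^{-s}\le\mu(A\cap Y)\le\tfrac54\kappa p^{-s}+p^{-s-2}.$$
Thus $\kappa>1/2$.

If $\ell$ is bounded in terms of $\varepsilon$ and $q<s$, then $R$ is bounded in terms of $\varepsilon$. We may therefore choose all $r_i\ge2R$ in advance. Distinct near vectors then need distinct forms $Q'$, so $p^q>p^s/2$. This contradicts $q<s$ and proves 2.

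For 3, take $r_i=3^{\lceil(3/2)^i\rceil}$ with $s$ large, and suppose that the factor has rank at least $M^2$. Since $\kappa>1/2$, every standard basis vector is a difference of two near vectors. So each $Q_i$ differs from a combination of the factor's forms by a form of rank less than $2R$. That combination is either trivial or of rank at least $M^2$. Hence no $r_i$ lies in $[2R,M^2-2R]$.

By Warning's second theorem, a nonempty atom has density at least $p^{-2M}$. This gives $s\le2M$, so no $r_i$ lies in $[14M,M^2/2]$. As $r_1=9$ and $r_{i+1}\le3r_i^{3/2}$, the sequence cannot jump over that interval. Therefore $M>r_s/14\ge\exp(\varepsilon^{-c})$.

*Proof of 4.* Let $\Gamma\subseteq X_1\times X_2$ be the incidence graph of a projective plane of order $N$. Let $X_3=\{0,1\}^\Gamma$, and put
$$H=\{(x,y,z):(x,y)\in\Gamma,\ z_{xy}=1\}.$$
Since $\Gamma$ contains no $K_{2,2}$, the VC$_2$-dimension of $H$ is at most 1.

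If every partition has at most $M$ parts, the $z$-slices of a union of cells take at most $M^{O(N^2)}$ values. The slices of $H$ are uniformly random subsets of $\Gamma$, and $|\Gamma|\asymp N^3$. For $\varepsilon=c/N$ with $c$ small, the counting argument in 1 gives $M^{O(N^2)}\ge e^{\Omega(N^3)}$. Hence $M\ge e^{\Omega(1/\varepsilon)}$. ∎
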